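# A homological criterion for bounded pants decompositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a regular cover of a closed hyperbolic surface has a bounded pants decomposition if and only if its fundamental class vanishes in uniformly finite homology. The same criterion holds for all non-amenable quasiconformally homogeneous surfaces, and for all hyperbolic surfaces with property A whose injectivity radius is bounded below. We also determine which topological surfaces carry a quasiconformally homogeneous structure with no bounded pants decomposition.

## 1. Introduction

A hyperbolic surface is *quasiconformally homogeneous* (QCH) if, for some $K$, its $K$-quasiconformal self-homeomorphisms can carry any point to any other. Regular covers of closed surfaces are the basic examples [BCMT], though not the only ones [BCST]. A pants decomposition is *bounded* if its cuff lengths lie in a compact subset of $(0,\infty)$.

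Basmajian and Vlamis [BV] proved that a non-compact hyperbolic QCH surface other than the plane is homeomorphic to the ladder, the Loch Ness monster, the Cantor tree or the blooming Cantor tree. They also proved that QCH ladders always have bounded pants decompositions. Basmajian, Parlier and Vlamis [BPV] then exhibited a QCH Loch Ness monster with none. It is a $\mathbb Z^2$-cover of a genus two surface, and their proof uses the large separating squares it contains. This raises the question: *which QCH surfaces have a bounded pants decomposition?*

We answer it in terms of the fundamental class $[X]\in H_2^{\rm uf}(X;\mathbb Z)$ in the uniformly finite homology of Block and Weinberger [BW]. Definitions are recalled in Section 2.

**Theorem 4.4.** *Let $X$ be a hyperbolic surface whose injectivity radius is bounded below. If $X$ has a bounded pants decomposition, then $[X]=0$. The converse holds if $X$ is planar, or has property A, or is QCH and non-amenable. In particular, a QCH surface quasi-isometric to a vertex-transitive graph has a bounded pants decomposition if and only if $[X]=0$.*

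The last statement covers all quasiconformal deformations of regular covers of closed orbifolds, as well as the exotic surfaces of [BCST]. The converse is left open only for non-planar QCH surfaces that are amenable and lack property A. We do not know whether any exist.

For regular covers the answer is complete and algebraic.

**Theorem 5.1.** *Let $X\to S$ be a regular cover of a closed hyperbolic surface with deck group $G$, and let $h\in H_2(G;\mathbb Z)$ be the image of the fundamental class of $S$. Then $X$ has a bounded pants decomposition if and only if $h$ maps to zero in $H_2(G;\ell^\infty(G,\mathbb Z))$.*

The example of [BPV] is the case where $h$ generates $H_2(\mathbb Z^2;\mathbb Z)$. In the other direction, every cover with $H_2(G;\mathbb Z)=0$ has a bounded pants decomposition. There are also covers that have one, although no pants decomposition is invariant under a finite-index subgroup of $G$ (Example 5.3). Finally, the ladder is the only one of the four types that forces a bounded pants decomposition.

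**Theorem 5.4.** *The Loch Ness monster, the Cantor tree and the blooming Cantor tree each carry a QCH hyperbolic structure with no bounded pants decomposition. The first and third carry continuum many, no two of which are quasi-isometric.*

The closest precedent for the criterion is due to Dranishnikov [Dr]. For a closed oriented manifold of dimension $n\ge3$, he showed that the universal cover has a Lipschitz map with uniformly bounded fibers to an $(n-1)$-complex exactly when the fundamental class dies in the uniformly finite homology of the group. A bounded pants decomposition gives such a map for $n=2$, to its dual graph; compare [Ch]. His obstruction theory does not reach this dimension, because its coefficient group would be the non-abelian fundamental group of a graph.

Abelianizing solves the problem only after handles are added to the surface, a phenomenon familiar from finite group actions [Li, DT]. Our main task is to do without the added handles, by showing that those already in $X$ can be used instead. To distribute them we use the Ponzi schemes of [BW] in the non-amenable case, and a peeling argument as in [El] under property A. In planar regions no handles are available. There we use shortest cycles, which cross at most once, as in [EW].

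### Outline

Section 2 fixes terminology and proves that vanishing is necessary. Section 3 introduces *sketches*, which are combinatorial maps to graphs, and shows how they produce pants decompositions. Section 4 proves Theorem 4.4. Section 5 treats regular covers and topological types.

## 2. Preliminaries

Throughout, $X$ is a complete, connected, oriented hyperbolic surface without boundary, with injectivity radius bounded below by a positive constant. QCH surfaces have this property [BCMT, Theorem 1.1]. For closed $X$ both conditions in Theorem 4.4 hold trivially, so we assume that $X$ is non-compact.

A quantity is *bounded* if it has a bound independent of the location in $X$. The bound may depend on $X$ and on earlier choices. *Near* means within bounded distance. An open set is *planar* if it contains no one-holed torus or, equivalently, no two closed curves crossing exactly once.

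We use the following standard facts (see [Bu]). A closed curve of bounded length is homotopic to a point or a closed geodesic by a homotopy of bounded diameter. Disjoint simple closed geodesics of bounded length have disjoint collars of definite width. We also use Bers' theorem in the form of [Pa, Theorem 1.1]: a finite-area hyperbolic surface $Q$ with geodesic boundary has a pants decomposition with cuffs of length at most $\max\{\ell(\partial Q),\operatorname{area}(Q)\}$.

A triangulation $T$ of $X$ is *uniform* if it has bounded degree and is bi-Lipschitz to the same complex built from unit equilateral triangles. The Delaunay triangulation of a maximal $\delta$-separated set, with $\delta$ small, is an example. Barycentric subdivision preserves uniformity.

Consider infinite integral chains of oriented simplices $[x_0,\dots,x_n]$ with $x_i\in X$, where a simplex with a repeated vertex is zero. Such a chain is *uniformly finite* if its simplices have bounded diameter and the simplices with a vertex in any one unit ball have bounded total absolute coefficient. The homology of these chains is $H^{\rm uf}_*(X;\mathbb Z)$. It is a quasi-isometry invariant, and a map that moves points a bounded distance induces the identity on it [BW]. The sum of the positively oriented triangles of $T$ is a cycle. Its class $[X]$ is independent of $T$, by simplicial approximation.

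A *net* is a uniformly discrete, coarsely dense subset $N\subset X$. The surface is *non-amenable* if for every $k$ there is an $r$ such that each finite $Z\subset N$ has at least $k|Z|$ points of $N$ within distance $r$. This does not depend on the net.

The surface has *property A* if its nets have Yu's property A. This holds, for instance, when $X$ has subexponential growth or finite asymptotic dimension. Property A passes to subsets and implies *uniform local amenability* [BNSWW], so every uniformly discrete $N\subset X$ then satisfies:

> **(A)** For all $L$ and $k$ there is an $s$ such that every finite non-empty $Z\subset N$ contains a non-empty set $A$ of diameter at most $s$ with
> $$k\,\big|\{x\in Z\smallsetminus A: d(x,A)\le L\}\big|\le |A|.$$

Conversely, a bounded degree graph whose vertex set satisfies (A) with $L=1$ has property A [El, Theorem 1].

**Lemma 2.1.** *If $X$ is quasi-isometric to a connected, locally finite, vertex-transitive graph, then $X$ is non-amenable or has property A.*

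*Proof.* Both properties are quasi-isometry invariants. If the graph is amenable, its automorphism group is unimodular [SW], so we can normalize Haar measure to give every vertex stabilizer mass one. Then $\int|Z\cap g\Phi|\,dg=|Z||\Phi|$ for all finite vertex sets $Z$ and $\Phi$. Choose $\Phi$ whose outer boundary satisfies $k|\partial\Phi|<|\Phi|$. Some $g$ then satisfies $k|Z\cap g\partial\Phi|<|Z\cap g\Phi|$, and $A=Z\cap g\Phi$ verifies (A) with $L=1$. ∎

**Proposition 2.2.** *If $X$ has a bounded pants decomposition, then $[X]=0$.*

*Proof.* The pants have bounded diameter [BPV, Lemma 3.1]. Choose a base point in each, and let $q$ send each point of $X$ to the base point of a pair of pants containing it. Then $q$ moves points a bounded distance. Take $T$ with mesh smaller than the widths of the collars of the cuffs. Each triangle meets at most two pairs of pants, so its image under $q$ has a repeated vertex. Hence $[X]=q_*[X]=0$. ∎

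## 3. Sketches

Fix a uniform triangulation $T$ with vertex set $V$, and let $\Gamma$ be the complete graph on $V$. Write $\langle\gamma\rangle$ for the 1-chain of an edge path $\gamma$ in $\Gamma$. For a closed edge path $\lambda$, let $\operatorname{cl}(\lambda)$ be the least number of commutators whose product is $\lambda$ in $\pi_1(\Gamma)$. This number is independent of the base point. It is zero exactly when $\lambda$ is null-homotopic, and finite exactly when $\langle\lambda\rangle=0$. Continuous self-maps of $\Gamma$ do not increase it.

The subgraph traced by $\lambda$ is a retract of $\Gamma$, so the commutators can be chosen in that subgraph. Up to renaming vertices, there are finitely many closed paths of a given length. Thus, when $\operatorname{cl}(\lambda)$ is finite, both it and the lengths of the commutators in a suitable minimal expression are bounded in terms of the length of $\lambda$.

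A *handle system* is a possibly empty family of disjoint one-holed tori of bounded diameter, each a subcomplex of $T$. Its *faces* are these tori and the triangles outside them. Let $Y$ be the union of the boundaries of the faces. For the empty system, $Y$ is the 1-skeleton of $T$.

**Definition 3.1.** A *sketch* is a map $u\colon Y\to\Gamma$ that sends vertices to vertices and edges to possibly constant edge paths, such that each path $u(e)$ has a bounded number of edges and all its vertices are near $e$. It is *balanced* if $\langle u(\partial F)\rangle=0$ for every face $F$.

**Proposition 3.2.** *If some handle system has a sketch with $\operatorname{cl}(u(\partial F))\le\operatorname{genus}(F)$ for every face $F$, then $X$ has a bounded pants decomposition.*

*Proof.* By hypothesis, $u$ extends over each face $F$ as a map into the subgraph traced by $u(\partial F)$. Take the extension to be piecewise linear and transverse to the midpoints of the edges of $\Gamma$. Up to simplicial isomorphism and renaming of vertices, there are finitely many pairs $(F,u|_{\partial F})$. We use a single extension for each type.

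The preimage $M$ of the set of midpoints is a properly embedded 1-manifold, which meets each face in one of finitely many patterns. Let $Q$ be a component of $M$ or of $X\smallsetminus M$. Its image is a midpoint, or lies in the half-star of a vertex. Hence there is a vertex $v$ lying on $u(\partial F)$ for every face $F$ that meets $Q$. All such faces are near $v$, so their number is bounded. It follows that $M$ consists of circles of bounded length, which cut $X$ into compact pieces with Euler characteristic bounded below.

A null-homotopic circle of $M$ bounds a disk of bounded diameter, and therefore lies in a maximal such disk. Discarding these circles caps off some boundary components of the remaining pieces. Each essential circle lies near its geodesic representative, so each homotopy class contains finitely many circles, with consecutive ones cobounding annuli. Keep one circle from each class.

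The pieces are now compact, with negative Euler characteristic bounded below. The geodesic representatives of the circles are disjoint and have bounded length, so they form a locally finite family. They therefore cut $X$ into subsurfaces homeomorphic to these pieces, of bounded area and boundary length. Apply Bers' theorem to each subsurface. The lower bound on cuff lengths comes from the injectivity radius. ∎

To meet this hypothesis we will move commutators between faces. We record them with *tokens* placed on the faces, and say that a placement *dominates* $u$ if each face $F$ carries at least $\operatorname{cl}(u(\partial F))$ tokens.

**Lemma 3.3.** *Suppose a placement with a bounded number of tokens per face dominates a sketch. If every token is moved a bounded distance, then the new placement also dominates a sketch.*

*Proof.* First move one token from $F$ to a face $F'$ sharing an edge $e$ with it. If $u(\partial F)$ is null-homotopic, leave $u$ unchanged. Otherwise, base both boundaries at the initial point of $e$ and write $\partial F=e\alpha$ and $\partial F'=\beta e^{-1}$. We have $u(\partial F)\simeq\kappa\kappa'$, where $\kappa$ is a commutator of bounded length in the subgraph traced by $u(\partial F)$, and $\operatorname{cl}(\kappa')\le\operatorname{cl}(u(\partial F))-1$.

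Replace $u(e)$ by $\kappa^{-1}u(e)$. The loop of $F$ becomes homotopic to $\kappa'$, the loop of $F'$ becomes $u(\partial F')\kappa$, and no other face is affected. The new placement dominates the new sketch. Such moves can be made simultaneously on any family of disjoint pairs of faces.

In general, give each token a route consisting of a bounded number of successively adjacent faces. Each face lies on a bounded number of routes. We can therefore color the tokens with finitely many colors so that routes of the same color share no face. Treat the colors in turn, advancing all tokens of one color together, one step at a time. There are finitely many rounds, and each turns a sketch into a sketch. ∎

## 4. From homology to pants

### 4.1. Balanced sketches

In this subsection and the next, the handle system is empty.

**Proposition 4.1.** *If $[X]=0$, then there is a balanced sketch fixing every vertex.*

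*Proof.* Write $\sum_\sigma\sigma=\partial c$, where $\sigma$ runs over the triangles of $T$ and $c=\sum_\tau c_\tau\tau$ is a uniformly finite 3-chain. After applying a nearest-point map $X\to V$, we may assume that all vertices of $c$ lie in $V$. For each $\tau$, choose a triangle $t(\tau)$ of $T$ sharing a vertex with $\tau$, and put
$$y_\sigma=\sigma-\sum_{t(\tau)=\sigma}c_\tau\,\partial\tau .$$
The 2-chain $y_\sigma$ has bounded $\ell^1$-norm and is supported near $\sigma$. Moreover, $\partial y_\sigma=\partial\sigma$ and $\sum_\sigma y_\sigma=0$.

Fix an orientation of each 2-simplex $\theta$ on $V$, and let $m_\theta(\sigma)$ be the coefficient of $\theta$ in $y_\sigma$. The function $m_\theta$ has bounded norm and total sum zero, and is supported near $\theta$. Join its negative units to its positive units by shortest paths in the dual graph of $T$. Counting signed crossings with these paths gives an integral 1-cochain $\beta_\theta$ on $T$ with $\beta_\theta(\partial\sigma)=m_\theta(\sigma)$. It has bounded norm and is supported near $\theta$, and we take it to be zero when $m_\theta=0$. For an oriented edge $e$ of $T$, set
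$$w(e)=e-\sum_\theta\beta_\theta(e)\,\partial\theta .$$
This 1-chain in $\Gamma$ has bounded norm and is supported near $e$. It satisfies
$$\partial w(e)=\partial e,\qquad w(\partial\sigma)=\partial\sigma-\partial y_\sigma=0 .$$

Decompose $w(e)$ into a path joining the endpoints of $e$ and some closed paths. Attach each closed path to the initial point of $e$ by an edge of $\Gamma$ traversed in both directions. This gives a path $u(e)$ with a bounded number of edges and $\langle u(e)\rangle=w(e)$, as required. ∎

### 4.2. Planar regions

**Proposition 4.2.** *If $[X]=0$, then there are a constant $\rho$ and a balanced sketch $u'$ such that $u'(\partial\sigma)$ is null-homotopic for every triangle $\sigma$ whose open $\rho$-neighborhood is planar.*

*Proof.* Let $u$ be given by Proposition 4.1. For an oriented edge $a$ of $\Gamma$, let $w_a(e)$ be the coefficient of $a$ in $\langle u(e)\rangle$. Since $u$ is balanced, $w_a$ is a 1-cocycle on $T$. It has bounded norm and is supported near both endpoints of $a$. Its dual 1-cycle $z_a$ satisfies $w_a(\gamma)=\gamma\cdot z_a$ for every edge path $\gamma$ in $T$. There is an $n$, independent of $a$, such that $z_a$ is homologous near $a$ to a sum of closed edge paths of $T$ with at most $n$ edges each.

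*Step 1: a family of disjoint geodesics.* Color the edges of $T$ with finitely many positive integers so that distinct edges within combinatorial distance $4n$ get distinct colors. Give an edge of color $i$ the weight $1+2^{-i}$. Distinct embedded paths with the same endpoints and weight at most $2n$ then have distinct weights. In particular, two vertices on a closed path of weight at most $2n$ are joined by a unique lightest path.

Call an embedded cycle of weight at most $2n$ *taut* if it contains the lightest path between any two of its vertices. Consider a closed path of weight at most $2n$ that is not taut and has non-zero chain. It can be split at a repeated vertex, or along a shortcut, into two lighter closed paths. Only finitely many weights at most $2n$ occur, so repeated splitting ends after a bounded number of steps. Hence $z_a$ is homologous near $a$ to a sum of taut cycles.

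Fix $r$ larger than the diameter of every taut cycle, and call a taut cycle *good* if its open $r$-neighborhood is planar. If two distinct taut cycles meet, they meet in a vertex or an arc, since both contain the lightest path between any two common vertices. So either they can be isotoped apart, or their union has a one-holed torus as a regular neighborhood. The latter is impossible for good cycles.

The geodesic representatives of the essential good cycles therefore form a family $\mathcal C$ of disjoint simple closed geodesics of bounded length. If the taut cycles obtained from $z_a$ are all good, then $z_a$ is homologous near $a$ to a combination of curves in $\mathcal C$.

*Step 2: the complementary regions.* We claim that there are constants $R$ and $\rho_0$ with the following property. If $x\notin\bigcup\mathcal C$ and the ball $B(x,\rho_0)$ is planar, then the component of $X\smallsetminus\bigcup\mathcal C$ containing $x$ lies in $B(x,R)$.

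Suppose a path $\gamma$ avoids $\mathcal C$, stays in the closed ball of radius $R$ about $x$, and joins $x$ to a point $y$ with $d(x,y)=R$. Extend it by short arcs to nearest vertices $x'$ and $y'$. Homotope the result, fixing its endpoints, to a nearby edge path $\gamma'$.

Let $a$ be an edge occurring in $\langle u(\gamma')\rangle$. Then $a$ is near $\gamma$. So if $\rho_0$ exceeds $R$ by a large enough constant, the taut cycles obtained from $z_a$ are good. If $a$ were far from both $x$ and $y$, the homology from $z_a$ to a combination of curves in $\mathcal C$ would avoid the two short arcs. Since $\gamma$ misses $\mathcal C$, this would give $w_a(\gamma')=0$.

Thus there is a $D$, independent of $R$, such that every edge of $\langle u(\gamma')\rangle$ has both endpoints within $D$ of $x$, or both within $D$ of $y$. Enlarge $D$ to exceed the mesh of $T$. This chain has boundary $y'-x'$, so its support connects $x'$ to $y'$, and hence $R\le2D$. Any $R>2D$ proves the claim.

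*Step 3: the new sketch.* Call a component $W$ of $X\smallsetminus\bigcup\mathcal C$ *small* if its diameter is at most $2R$, and in that case choose a vertex $v_W$ near it. For each $v\in V$, choose a point $v^*\notin\bigcup\mathcal C$ with $d(v,v^*)\le1$.

Define $p\colon\Gamma\to\Gamma$ as follows. Put $p(v)=v_W$ if $v^*$ lies in a small component $W$, and $p(v)=v$ otherwise. For an edge $v_1v_2$, choose a shortest geodesic segment from $v_1^*$ to $v_2^*$. If it passes only through small components, say $W_0,\dots,W_j$ in this order, send the edge to the path $v_{W_0}\cdots v_{W_j}$. Otherwise send it to $p(v_1)p(v_2)$. Steps from a vertex to itself are treated as constant. A segment of bounded length crosses a bounded number of collars, so $u'=p\circ u$ is a sketch. It is balanced because $u$ is.

Suppose the $\rho$-neighborhood $U$ of $\sigma$ is planar. The segments corresponding to the edges of $u(\partial\sigma)$ form a loop near $\sigma$. If $\rho$ is large enough, Step 2 shows that all components met by this loop are small and have closure in $U$. Form the graph whose vertices are these components and whose edges are the curves of $\mathcal C$ crossed by the loop. A cycle in this graph would give a closed curve in $U$ crossing one of those curves exactly once. So the graph is a tree. The loop $u'(\partial\sigma)$ factors through this tree, and is therefore null-homotopic. ∎

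### 4.3. Using the handles of the surface

**Proposition 4.3.** *Suppose $[X]=0$. If $X$ is planar, or has property A, or is QCH and non-amenable, then $X$ has a bounded pants decomposition.*

*Proof.* Take $\rho$ and $u'$ from Proposition 4.2. We are free to increase $\rho$. Call a triangle *bad* if its $\rho$-neighborhood is not planar. If $X$ is planar, no triangle is bad and Proposition 3.2 applies at once. Assume from now on that $X$ is not planar.

For each bad triangle, consider the subcomplex formed by the triangles meeting its $\rho$-neighborhood. Choose a maximal disjoint family of these subcomplexes. Each contains a one-holed torus, and they fall into finitely many isomorphism types. So after a fixed number of barycentric subdivisions, each contains a one-holed torus as a subcomplex. These tori form a handle system for the subdivided triangulation, and every bad triangle is near one of them.

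Map the subdivision simplicially to $T$, sending each vertex to a vertex of the smallest simplex of $T$ containing it. Compose this map with $u'$ and restrict to the boundaries of the faces. The result is a balanced sketch for the handle system, so its loops have bounded commutator length. The loop of a triangular face is null-homotopic unless that face lies in a bad triangle. By Lemma 3.3, we can move all tokens onto the tori. We obtain an integer $k\ge1$ and a sketch $u$ such that

$$u\text{ is dominated by }k\text{ tokens on each torus and none elsewhere.}\tag{$*$}$$

Choose a vertex in each torus, and identify the set of tori with the resulting uniformly discrete set $N$. By Proposition 3.2, it suffices to find a sketch dominated by a placement with at most one token on each torus and none elsewhere.

*The non-amenable QCH case.* Some ball in $X$ is non-planar, and $K$-quasiconformal self-homeomorphisms are $(K,K\log4)$-quasi-isometries (see [BV, Section 2]). Hence all balls of some fixed radius are non-planar. We may therefore take $\rho$ so large that every triangle is bad, and then $N$ is a net. By non-amenability and Hall's marriage theorem, there is an injection
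$$N\times\{1,\dots,k\}\longrightarrow N$$
that moves points a bounded distance. Move the tokens in $(*)$ along it and apply Lemma 3.3.

*The property A case.* Choose $L$ so that the loops $u(\partial H)$ and $u(\partial H')$ share no vertex whenever $H,H'\in N$ are more than $L$ apart. Let $s$ be given by (A) for $L$ and $k$. We claim that there are:

1. subsets of $N$, called *clusters*, of diameter at most $s$ and pairwise more than $L$ apart, whose union we denote by $N_0$;
2. an injection $(N\smallsetminus N_0)\times\{1,\dots,k\}\to N_0$ moving points at most $s+L$.

First consider a finite subset $Z$ in place of $N$. Take $A\subset Z$ as in (A) and declare it a cluster. Let $B$ be the set of points of $Z\smallsetminus A$ within $L$ of $A$. Since $k|B|\le|A|$, we can inject $B\times\{1,\dots,k\}$ into $A$. Repeat with $Z\smallsetminus(A\cup B)$ until nothing is left.

Now exhaust $N$ by finite sets. For each point of $N$ there are only finitely many possibilities for its cluster, or for its $k$ images. A diagonal argument proves the claim.

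For each cluster $A$, collect the vertices of all the loops $u(\partial H)$ with $H\in A$. These vertex sets have bounded diameter, and they are disjoint by the choice of $L$. Let $p$ send each such set to one of its members and fix all other vertices. Extend $p$ simplicially to $\Gamma$.

Then $p\circ u$ is a sketch, none of its commutator lengths exceeds that of $u$, and it is constant on $\partial H$ for every $H\in N_0$. It is therefore dominated by $k$ tokens on each torus of $N\smallsetminus N_0$ and none elsewhere. Move these tokens along the injection (2) and apply Lemma 3.3. ∎

Propositions 2.2 and 4.3, together with Lemma 2.1, give the main theorem.

**Theorem 4.4.** *Let $X$ be a hyperbolic surface whose injectivity radius is bounded below. If $X$ has a bounded pants decomposition, then $[X]=0$. The converse holds if $X$ is planar, or has property A, or is QCH and non-amenable. In particular, a QCH surface quasi-isometric to a vertex-transitive graph has a bounded pants decomposition if and only if $[X]=0$.*

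## 5. Regular covers and topological types

### 5.1. The criterion for covers

Let $X\to S$ be a regular cover of a closed oriented hyperbolic surface, with deck group $G$. Then $X$ is QCH [BCMT, Proposition 2.7] and quasi-isometric to a Cayley graph of $G$. Let $h\in H_2(G;\mathbb Z)$ be the image of the fundamental class of $S$.

A uniformly finite chain on $G$ is a bounded function on finitely many orbits of simplices. This gives the standard isomorphism
$$H_*^{\rm uf}(G;\mathbb Z)\cong H_*(G;\ell^\infty(G,\mathbb Z)),$$
under which invariant chains correspond to constant coefficients (see [BNW]). Lift a triangulation of $S$ to $X$ and map its vertices equivariantly to $G$. The fundamental cycle becomes an invariant cycle representing $h$. So $[X]$ corresponds to the image of $h$ under the inclusion of the constants $\mathbb Z\to\ell^\infty(G,\mathbb Z)$, and Theorem 4.4 yields:

**Theorem 5.1.** *The cover $X$ has a bounded pants decomposition if and only if $h$ maps to zero in $H_2(G;\ell^\infty(G,\mathbb Z))$.*

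Every pair $(G,h)$ with $G$ finitely generated arises from a non-planar cover. Indeed, represent $h$ by a map from a connected closed surface to a $K(G,1)$. For each generator $g$ of $G$, add a handle whose two standard generators map to $g$ and $1$. Then add two handles that map trivially.

**Corollary 5.2.**

1. *Suppose $G=G_1*G_2$, with $G_1$ amenable and $G_2$ possibly trivial. If the component of $h$ in $H_2(G_1;\mathbb Z)$ has infinite order, then $X$ has no bounded pants decomposition.*
2. *If $G$ is virtually polycyclic, then $X$ has a bounded pants decomposition if and only if $h$ has finite order. For abelian $G$, this means that the cup product vanishes on the image of $H^1(G;\mathbb Q)$ in $H^1(S;\mathbb Q)$.*
3. *Let $G$ be the fundamental group of a closed orientable hyperbolic $n$-manifold. For $n=2,3$, the cover has a bounded pants decomposition if and only if $h=0$. For $n\ge4$, it always has one.*

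*Proof.* (1) The splitting $H_2(G;M)=H_2(G_1;M)\oplus H_2(G_2;M)$ is natural in the module $M$. Restriction to $G_1$, followed by an invariant mean, is a $G_1$-map $\ell^\infty(G,\mathbb Z)\to\mathbb R$ that preserves constants. It sends the first component of $[X]$ to the real class of the first component of $h$, which is non-zero.

For (2) and (3), let $P$ be an orientable Poincaré duality group of dimension $n$. Then $H_2^{\rm uf}(P;\mathbb Z)\cong H^{n-2}(P;\ell^\infty(P,\mathbb Z))$. Consider the exact sequence
$$0\to\ell^\infty(P,\mathbb Z)\to\ell^\infty(P,\mathbb R)\to(\mathbb R/\mathbb Z)^P\to0 .$$
The last module is coinduced, so it has no cohomology in positive degrees. The map on $H^0$ is the surjection $\mathbb R\to\mathbb R/\mathbb Z$. Hence $H_2^{\rm uf}(P;\mathbb Z)$ embeds in the real vector space $H^{n-2}(P;\ell^\infty(P,\mathbb R))$.

(2) A virtually polycyclic group has such a subgroup $P$ of finite index. So $H_2^{\rm uf}(G;\mathbb Z)$ is torsion-free, and $[X]=0$ whenever $h$ has finite order. The converse is (1). For abelian $G$, use $H^2(G;\mathbb Q)=\Lambda^2H^1(G;\mathbb Q)$.

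(3) Take $P=G$. A hyperbolic group satisfies $H^j(G;\ell^\infty(G,\mathbb R))=0$ for all $j\ge2$ [Mi], which settles $n\ge4$. The map $H^j(G;\mathbb Z)\to H^j(G;\ell^\infty(G,\mathbb Z))$ is clearly injective for $j=0$. It is injective for $j=1$ because non-zero homomorphisms to $\mathbb Z$ are unbounded. This settles $n=2,3$. ∎

**Example 5.3** (A bounded decomposition, but no periodic one). We borrow a class from [Dr]. Let $G=\mathbb Z^2\times F_2$, and let $h$ be the fundamental class of $\mathbb Z^2$. Its image in uniformly finite homology is the product of the fundamental class of $\mathbb R^2$ with the sum of the vertices of a 4-valent tree. That sum bounds a uniformly finite 1-chain [BW]. So every cover $X$ with data $(G,h)$ has a bounded pants decomposition.

Suppose a finite-index subgroup $G'$ preserved some pants decomposition of $X$. Being torsion-free, $G'$ would act freely on the dual graph. The classifying map $X/G'\to K(G',1)$ would then factor, up to homotopy, through a graph. This would give $[G:G']\,h=0$, whereas $h$ has infinite order.

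### 5.2. Topological types

Give a genus two surface the homomorphism onto $\mathbb Z^2*\mathbb Z^2$ that kills a separating curve. The corresponding cover consists of copies of the plane minus a lattice of disks, glued along boundary circles in the pattern of a tree. It is planar with a Cantor set of ends, so it is a Cantor tree. Both components of $h$ are generators, and Corollary 5.2(1) shows that it has no bounded pants decomposition.

For each $\alpha\in(0.77,1)$, Bartholdi and Erschler [BE] construct a finitely generated group $E_\alpha$ with growth equivalent to $\exp(n^\alpha)$. The groups $G_\alpha=\mathbb Z^2\times E_\alpha$ have the same growth types. They are therefore amenable and pairwise non-quasi-isometric, and they are one-ended. The groups $G_\alpha*\mathbb Z$ are also pairwise non-quasi-isometric, because the quasi-isometry types of the one-ended factors of an accessible group are quasi-isometry invariants [PW].

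For each group in these two families, take a non-planar cover in which $h$ is the class of the subgroup $\mathbb Z^2$. This class has infinite order, since the group retracts onto $\mathbb Z^2$. By Corollary 5.2(1), none of these covers has a bounded pants decomposition. By cocompactness, all their ends are non-planar. The classification of surfaces [Ri] identifies the covers in the first family as Loch Ness monsters, and those in the second as blooming Cantor trees. We have proved:

**Theorem 5.4.** *The Loch Ness monster, the Cantor tree and the blooming Cantor tree each carry a QCH hyperbolic structure with no bounded pants decomposition. The first and third carry continuum many, no two of which are quasi-isometric.*
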